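# A short proof of the classification of Dedekind cuts in polynomially bounded structures

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: Primary 03C64; Secondary 03C10.*

**Abstract.** Let $M$ be a polynomially bounded o-minimal field with archimedean prime model and let $p$ be a cut of $M$. Tressl found invariants which classify the theory of $M$ expanded by $p$, over any elementary substructure. We give a short proof of his theorem. One proposition about weakly o-minimal groups is applied twice, first to the multiplicative and then to the additive group of $M$. The proof also shows that three clauses of the theorem are redundant.

## 1. Introduction

This note gives a new proof of the main theorem of Tressl's paper [Tr2]. We begin with the notation, which mostly agrees with his.

A cut $p=(p^L,p^R)$ of a totally ordered set $X$ is a partition of $X$ into an initial and a final segment, either of which may be empty. Cuts are ordered by inclusion of their left parts, and $a<p$ means $a\in p^L$. The *upper edge* $Y^+$ of $Y\subseteq X$ is the least cut above $Y$, and the *lower edge* $Y^-$ is the greatest cut below $Y$. The cuts $\pm\infty$ and $a^\pm$ are *principal* (they are called "definable" in [Tr2]). We write $p\restriction A$ for the cut induced on $A\subseteq X$. Cuts of a convex subset of $X$ are regarded as cuts of $X$, and monotone bijections act on cuts in the obvious way.

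Throughout, $T$ is a complete, polynomially bounded, o-minimal expansion of the theory of real closed fields, with archimedean prime model. Its field of exponents $K$ consists of those $\lambda\in\mathbb R$ for which the power function $x^\lambda$ is definable [Mi]. Given cuts $p,q$ of models $M,N$ of $T$ and a common elementary substructure $A$, the problem is to decide when $(M,p^L)\equiv_A(N,q^L)$. The answer involves the following invariants.

**(1.1) Definition.** Let $p$ be a cut of a divisible ordered abelian group $X$. Its *invariance group* is the convex subgroup $G(p):=\{a\in X\mid a+p=p\}$, and $\hat p:=G(p)^+$.

If $E$ is a convex subgroup, both edges $a\pm E^+$ of a coset $a+E$ have invariance group $E$. As $X/E$ is divisible, no cut is both an upper and a lower edge of such cosets. So $p$ is an edge of at most one coset of a convex subgroup.

If there is such a coset, we call it $Z(p)$ and call its other edge $z(p)$. The *signature* $\operatorname{sign}p$ is then $1$ if $p$ is the upper edge and $-1$ if $p$ is the lower edge. If there is none, we put $Z(p):=\emptyset$, $z(p):=p$ and $\operatorname{sign}p:=0$. Thus $a\in Z(p)$ if and only if $|p-a|=\hat p$.

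**(1.2) Definition.** Let $M\models T$ and let $G$ be a convex subgroup of $(M,+)$. Then $V=V(G):=\{a\in M\mid aG\subseteq G\}$ is a convex subring, whose maximal ideal we denote by $\mathfrak m$. As a cut of $(M^{>0},\cdot)$, the invariance group of $G^+$ consists of the positive units of $V$. Applying (1.1) in $(M^{>0},\cdot)$ defines $Z^*(G^+)$, $z^*(G^+)$ and $\operatorname{sign}^*G^+$. So $c>0$ lies in $Z^*(G^+)$ if and only if $G=cV$ (signature $1$) or $G=c\mathfrak m$ (signature $-1$).

For a cut $p$ of $M$ we put $V(p):=V(G(p))$. A non-principal cut with $G(p)=\{0\}$ is *dense*. Finally, $p\sim q$ means that some definable map $M\to M$ sends realizations of $p$ to realizations of $q$.

Note that $V(G)=M$ if and only if $G$ is $\{0\}$ or $M$. Hence $V(p)=M$ if and only if $p$ is principal or dense.

Tressl's theorem is stated in full in (4.1). Roughly, the theory of $(M,p^L)$ over $A$ is determined by the two signatures, the traces on $A$ of the sets above, and the position of $p$ and $z(p)$ among the cuts
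$$a+b\,(V(p)^+)^{\pm1},\qquad a+b\,\hat p^{\,\lambda},\qquad a+b\,z^*(\hat p)^\lambda\qquad(a,b\in A,\ \lambda\in K).$$

The original proof, which is the only one we know of, rests on the theory developed in [Tr1]: heirs of cuts, the signature alternative, extensions with prescribed signatures, and a model completeness theorem. It also amalgamates in resplendent models. We use none of this. Our tool is Proposition (3.2): in a weakly o-minimal group, the theory of a cut with definable invariance group is determined by its signature and its position among the definable cuts, provided that in signature $0$ the cut is not itself definable. We apply it along the chain
$$(M,V(p))\ \longrightarrow\ (M,G(p))\ \longrightarrow\ (M,p^L).$$
Besides basic model theory and o-minimality, the inputs are two classical results on convex valuation rings, recalled in section 2. The original proof uses both as well.

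We keep two ideas from [Tr2]: convex subgroups are treated before general cuts, and the valuation property is used to write cuts as monomials (compare (2.5) with [Tr2, (4.2)]). The covering argument in (2.4) is a weak one-variable form of the preparation theorem of van den Dries and Speissegger [vdD-S2]. For dense cuts of o-minimal fields, the conclusion of (3.2) is in [Tr1], with special cases in [MMS]. Related later work treats model completeness after naming all convex sets [Tr3], and quantifier elimination for certain valuational cuts after naming constants [EM].

## 2. Convex valuation rings and definable cuts

Extending $T$ by definitions does not affect the theorem. So we assume that $T$ has quantifier elimination and universal axioms; substructures of models of $T$ are then elementary. We write $A\langle x\rangle$ for the model generated by $x$ over $A$. Under our assumptions every convex subring of a model of $T$ is $T$-convex [vdD-L, (4.2)], so the following two results apply.

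**(2.1) Theorem** ([vdD-L, (3.10)]). *The theory of the pairs $(M,V)$, where $M\models T$ and $V\ne M$ is a convex subring, has quantifier elimination.*

**(2.2) Theorem** (Valuation property; [vdD-S1, 9.2] and [vdD, 5.4]). *Let $A\models T$ and let $v$ be the valuation of $A\langle x\rangle$ whose ring is the convex hull of $\mathbb Q$. If $v(A\langle x\rangle^\times)\neq v(A^\times)$, then there is $a\in A$ with $v(x-a)\notin v(A^\times)$, and*
$$v(A\langle x\rangle^\times)=v(A^\times)\oplus K\,v(x-a).$$

(If $v$ is trivial on $A$, this reduces to the description of germs at $+\infty$ in [Mi].)

Write $y\asymp y'$ if $|y|\le n|y'|$ and $|y'|\le n|y|$ for some $n\in\mathbb N$. We use (2.2) only through the following consequence, in which $\lambda=0$ serves whenever $y\asymp b$ for some $b\in A$.

> $(*)$ For every $y\in A\langle x\rangle$ there are $a,b\in A$ and $\lambda\in K$ with $a\ne x$, $b\ge0$ and $y\asymp b\,|x-a|^\lambda$.

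**(2.3) Definition.** Let $A\prec M$ and let $E$ be a convex subgroup of $(M,+)$. An *$E$-monomial over $A$* is a cut
$$r=a+b\,(E^+)^\lambda\qquad(a,b\in A,\ b\ne0,\ \lambda\in K\setminus\{0\}).$$

Since $2^{1/\lambda}\asymp1$, the cut $|b|(E^+)^\lambda$ is fixed by doubling. It is therefore the upper edge of a convex subgroup $F$, and $r$ is an edge of $a+F$. In particular **$a\in Z(r)$**.

The $\{0\}$-monomials over $A$ are $\pm\infty$ and the cuts $a^\pm$ with $a\in A$. For a convex subring $V$, the cut $(V^+)^\lambda$ is $V^+$ if $\lambda>0$ and $\mathfrak m^+$ if $\lambda<0$. So for $V$-monomials we may always take $\lambda=\pm1$.

A cut $r$ is called *definable* in a structure if $r^L$ is. A theory is *weakly o-minimal* if, in each of its models, every definable subset of the line is a finite union of convex sets.

**(2.4) Lemma.** *Let $E_1,\dots,E_k$ be convex subgroups of $M\models T$ such that the theory of $\mathcal M=(M,E_1,\dots,E_k)$ has quantifier elimination. Then this theory is weakly o-minimal. If $A\prec M$, every cut which is $A$-definable in $\mathcal M$ is an $E$-monomial over $A$ for some $E\in\{\{0\},E_1,\dots,E_k\}$.*

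*Proof.* Call $S\subseteq M$ *simple* if it is a Boolean combination of sets $r^L$, with $r$ a monomial as in the statement. It suffices to show that every $A$-definable $S$ is simple. Indeed, this applies to all models of the theory, and a cut whose left part is simple is $\pm\infty$ or one of the monomials involved.

Sets which are $A$-definable in the o-minimal structure $M$ are simple. By quantifier elimination it remains to treat $S=\{x\mid f(x)\in E_i\}$, where $f$ is a term over $A$. Consider the sets
$$\{x\neq a\mid\ n^{-1}b|x-a|^\lambda\le|f(x)|\le n\,b|x-a|^\lambda\}\qquad(a,b\in A,\ b\geq 0,\ \lambda\in K,\ n\geq 1).$$
They are simple, and by $(*)$ their defining formulas cover every elementary extension of $A$. By compactness, finitely many of them cover $M$.

On such a set, $f(x)\in E_i$ is equivalent to $b|x-a|^\lambda\in E_i$. If $b=0$ or $\lambda=0$, this condition does not depend on $x$. Otherwise it is decided by the position of $x$ relative to the two monomials $a\pm b^{-1/\lambda}(E_i^+)^{1/\lambda}$. Hence $S$ is simple. $\square$

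**(2.5) Lemma.** *Let $p$ be a cut and $E$ a convex subgroup of $A\models T$. Then $p\sim E^+$ if and only if $p$ is an $E$-monomial over $A$.*

*Proof.* If $p=a+b(E^+)^\lambda$, use the map $x\mapsto|(x-a)/b|^{1/\lambda}$. Conversely, let $x$ realize $p$ and let $y\in A\langle x\rangle$ realize $E^+$. Take $a,b,\lambda$ as in $(*)$. Since $E^+$ is fixed under multiplication by positive rationals, $b|x-a|^\lambda$ realizes $E^+$ too. It does not lie in $A$, so $b,\lambda\ne0$. Solving for $x$ gives $p=a\pm b^{-1/\lambda}(E^+)^{1/\lambda}$. $\square$

## 3. The theory of a convex subgroup

The first two statements concern an arbitrary weakly o-minimal theory. In a model of such a theory, the convex components of an $A$-definable set are $A$-definable, and so are their edges. By compactness, the number of components is bounded in each definable family.

Say that a set *surrounds* a cut $p$ if it contains an interval $[u,w]$ with $u<p<w$. If $p$ is not $A$-definable, then $p$ lies strictly between the edges of a component of any given $A$-definable set or of its complement. Hence **the $A$-definable sets surrounding $p$ form an ultrafilter**.

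**(3.1) Lemma.** *Let $q$ be a cut of a model of a weakly o-minimal theory, not definable with any parameters. Let $(U_e)_e$ be a definable family of subsets of the line, totally ordered by inclusion. If $U=\bigcup_eU_e$ surrounds $q$, then some $U_e$ does.*

*Proof.* Put $s\approx t$ if $s$ and $t$ lie in the same convex component of some $U_e$. Since the family is a chain, this is a definable equivalence relation on $U$. Let $n$ bound the number of components of the sets $U_e$. Any $n+1$ points of $U$ lie in a single $U_e$, so two of them are equivalent. Hence there are at most $n$ classes, and one of them surrounds $q$. This gives $u<q<w$ with $u\approx w$, that is, $[u,w]\subseteq U_e$ for some $e$. $\square$

When $\mathcal M\equiv_A\mathcal N$, a prime denotes the interpretation in $\mathcal N$ of an object which is $A$-definable in $\mathcal M$.

**(3.2) Proposition.** *Let $\mathcal M\equiv_A\mathcal N$ be models of a weakly o-minimal theory. Let $(X,+)$ be an $A$-definable divisible ordered abelian group, where $X$ is a convex subset of $\mathcal M$ with the induced order, and let $G$ be an $A$-definable convex subgroup. Let $p,q$ be cuts of $X,X'$ with invariance groups $G,G'$. Suppose that*

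*(a) for every $A$-definable cut $r$ of $\mathcal M$, either $r<p$ and $r'<q$, or $r>p$ and $r'>q$;*

*(b) $\operatorname{sign}p=\operatorname{sign}q$, and if this signature is $0$, then $p$ and $q$ are not definable with any parameters in $\mathcal M$ and $\mathcal N$, respectively.*

*Then $(\mathcal M,p^L)\equiv_A(\mathcal N,q^L)$.*

*Proof.* Add constants for $A$ to the language. The hypotheses pass to elementary extensions of $(\mathcal M,p^L)$ and $(\mathcal N,q^L)$, so we may take both structures $\aleph_0$-saturated. By (a), neither $p$ nor $q$ is $0$-definable, and a $0$-definable set $S$ of $\mathcal M$ surrounds $p$ if and only if $S'$ surrounds $q$.

*Case 1.* $\operatorname{sign}p\ne0$.

Since $p$ is an edge of $Z(p)$, every set surrounding $p$ meets $Z(p)$. By saturation, some $c\in Z(p)$ lies in all $0$-definable sets of $\mathcal M$ which surround $p$. Choose $d\in Z(q)$ in the same way. Then $(\mathcal M,c)\equiv(\mathcal N,d)$. As $p=c\pm G^+$ and $q=d\pm G'^+$ with the same sign, we are done.

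*Case 2.* $\operatorname{sign}p=0$.

For a formula $\varphi(t,\bar z)$ in the language of $\mathcal M$ and a tuple $\bar x$ from $\mathcal M$, let $\varphi(p,\bar x)$ mean that the set defined by $\varphi(t,\bar x)$ surrounds $p$. This is a first order condition on $\bar x$ in $(\mathcal M,p^L)$, and by (b) it commutes with negation and conjunction. The same holds for $q$.

Call finite tuples $\bar x$ from $\mathcal M$ and $\bar y$ from $\mathcal N$ *matched* if $\varphi(p,\bar x)\Leftrightarrow\varphi(q,\bar y)$ for all $\varphi$. The empty tuples are matched. Matched tuples satisfy the same atomic formulas of the expanded language: take $\varphi$ free of $t$, or of the form $\tau(\bar z)<t$ with a term $\tau$. So it suffices to show that matched tuples form a back-and-forth system, and by symmetry one direction is enough.

Let $\bar x,\bar y$ be matched and let $x\in\mathcal M$. By saturation it suffices, given a single formula with $\varphi(p,\bar x,x)$, to find $y\in\mathcal N$ with $\varphi(q,\bar y,y)$. For $e\in X$ with $e>G$ put
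$$U_e:=\{t\in X\mid\exists z\ \forall s\in[t,t+e]\ \ \varphi(s,\bar x,z)\},\qquad U:=\bigcup_{e>G}U_e .$$
Define $U'_e$ (for $e>G'$) and $U'$ in $\mathcal N$ by the same formulas, with $\bar y$ in place of $\bar x$. Both families shrink as $e$ grows.

Choose $u<p<w$ in $X$ such that $\varphi(s,\bar x,x)$ holds for all $s\in[u,w]$. If $u\le t<p$, then adding $e:=w-t$ moves $t$ across $p$, so $e>G$ and $t\in U_e$. Thus the complement of $U$ does not surround $p$, and therefore $U$ does. Since $\bar x$ and $\bar y$ are matched, $U'$ surrounds $q$.

By (3.1), $U'_e$ surrounds $q$ for some $e>G'$. As $e\notin G(q)$, there is $t$ with $t<q<t+e$. Moving $t$ closer to $q$ if necessary, we get $t\in U'_e$. So for some $y$, the formula $\varphi(s,\bar y,y)$ holds for all $s\in[t,t+e]$. Hence $\varphi(q,\bar y,y)$. $\square$

We return to $T$. The first application of (3.2) gives the classification of convex subgroups (cf. [Tr2, (3.6)]).

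**(3.3) Theorem.** *Let $A\prec M,N$ be models of $T$ and let $G\subseteq M$, $G'\subseteq N$ be convex subgroups. Put $V:=V(G)$ and $V':=V(G')$. Suppose that*

*(a) $G\cap A=G'\cap A$, $\ V\cap A=V'\cap A$ and $Z^*(G^+)\cap A=Z^*(G'^+)\cap A$;*

*(b) $\operatorname{sign}^*G^+=\operatorname{sign}^*G'^+$, and $V=M\Leftrightarrow V'=N$.*

*Then $(M,G)\equiv_A(N,G')$.*

*Proof.* If $V=M$, then by (a) and (b) both groups are zero or both are the whole field, and the assertion is clear. So let $V\ne M$. Then $(M,V)\equiv_A(N,V')$ by (2.1).

If there is $c\in Z^*(G^+)\cap A$, then $(G,G')$ is $(cV,cV')$ or $(c\mathfrak m,c\mathfrak m')$, and we are done. So assume $Z^*(G^+)\cap A=\emptyset$. We apply (3.2) to $\mathcal M=(M,V)$, which has a weakly o-minimal theory by (2.4), with $X=(M^{>0},\cdot)$ and the cuts $G^+,G'^+$. Their invariance groups are the groups of positive units of $V$ and $V'$.

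Let $r$ be an $A$-definable cut of $(M,V)$. If $r\le0^+$ or $r=+\infty$, condition (3.2)(a) is clear. Otherwise, by (2.4), $r$ is an edge of a coset $a+F$, where $F\in\{\{0\},bV,b\mathfrak m\}$ and $a,b\in A$, $b>0$. If $a\in F$, then $r=F^+$ and $F\ne\{0\}$; put $c:=b$. If $a\notin F$, then $a>0$ and $a+F\subseteq(a/2,2a)$; put $c:=a$. In both cases
$$c\,\mathfrak m^+\le r\le c\,V^+,$$
and the same inequalities hold for $r'$ in $(N,V')$.

Since $VG\subseteq G$, we have $cV\subseteq G$ if $c\in G$, and $G\subseteq c\mathfrak m$ if $c\notin G$. These inclusions are strict, because $c\notin Z^*(G^+)$. So $r<G^+$ if $c\in G$, and $r>G^+$ if $c\notin G$. The same applies to $r'$ and $G'$. As $G\cap A=G'\cap A$, this proves (3.2)(a).

If $\operatorname{sign}^*G^+=0$, then $Z^*(G^+)=\emptyset$. The argument just given, with $M$ in place of $A$, shows that no cut definable in $(M,V)$ equals $G^+$. The same holds for $G'^+$, which proves (3.2)(b). $\square$

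Let $\tilde G$ be the convex subgroup with upper edge $z^*(G^+)$. Thus $\tilde G=G$ if $\operatorname{sign}^*G^+=0$, and $\{G,\tilde G\}=\{cV,c\mathfrak m\}$ if $c\in Z^*(G^+)$. In either case $Z^*(G^+)$ is the set of positive elements lying in exactly one of $G$ and $\tilde G$. The structure
$$\mathcal M_G:=(M,V(G),G,\tilde G)$$
is an expansion of $(M,G)$ by definitions.

**(3.4) Corollary.** *The theory of $\mathcal M_G$ is weakly o-minimal. For $A\prec M$, every cut which is $A$-definable in $\mathcal M_G$ is an $E$-monomial over $A$ for some $E\in\{\{0\},V(G),G,\tilde G\}$.*

*Proof.* Two models of this theory with a common substructure satisfy (3.3)(a) and (b) over it, so they are elementarily equivalent over it. Hence the theory has quantifier elimination, and (2.4) applies. $\square$

## 4. The theory of a cut

The second application of (3.2) gives the main theorem.

**(4.1) Theorem** ([Tr2, (4.4)]). *Let $A\prec M,N$ be models of $T$, let $p$ be a cut of $M$ and $q$ a cut of $N$. For $(M,p^L)\equiv_A(N,q^L)$ it is necessary and sufficient that (i)–(iv) hold.*

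*(i) The traces on $A$ agree:*
$$p\restriction A=q\restriction A=:p_0,\qquad G(p)\cap A=G(q)\cap A=:G_0,\qquad V(p)\cap A=V(q)\cap A=:V_0,$$
$$Z(p)\cap A=Z(q)\cap A,\qquad Z^*(\hat p)\cap A=Z^*(\hat q)\cap A.$$

*(ii) Both or neither of $p,q$ are dense, both or neither are principal, $\operatorname{sign}p=\operatorname{sign}q$ and $\operatorname{sign}^*\hat p=\operatorname{sign}^*\hat q$.*

*(iii) If $p_0\sim V_0^+$, then $p_0=a+b(V_0^+)^\varepsilon$ for some $a,b\in A$ and $\varepsilon=\pm1$ satisfying*

- *(a) $a+b(V(p)^+)^\varepsilon<p\iff a+b(V(q)^+)^\varepsilon<q$,*
- *(b) $a+b(V(p)^+)^\varepsilon<z(p)\iff a+b(V(q)^+)^\varepsilon<z(q)$.*

*(iv) If $p_0\sim G_0^+$, then for some $a\in Z(p_0)$, all $b\in A$ and $\lambda\in K$ with $p_0=a+b(G_0^+)^\lambda$ satisfy*

- *(a) $a+b\,\hat p^{\,\lambda}<p\iff a+b\,\hat q^{\,\lambda}<q$,*
- *(b) $a+b\,\hat p^{\,\lambda}<z(p)\iff a+b\,\hat q^{\,\lambda}<z(q)$,*
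- *(c) $a+b\,z^*(\hat p)^\lambda<p\iff a+b\,z^*(\hat q)^\lambda<q$,*
- *(d) $a+b\,z^*(\hat p)^\lambda<z(p)\iff a+b\,z^*(\hat q)^\lambda<z(q)$.*

*Moreover, the conditions remain sufficient if (iii)(b), (iv)(b) and (iv)(d) are omitted.*

*Proof.* Suppose $(M,p^L)\equiv_A(N,q^L)$. All the invariants are uniformly definable from the cut. This gives (i), (ii) and the equivalences in (iii) and (iv), for any choice of parameters from $A$. By (2.5) and (2.3), $p_0\sim V_0^+$ implies that $p_0$ has the form $a+b(V_0^+)^{\pm1}$, and $p_0\sim G_0^+$ implies $Z(p_0)\ne\emptyset$. So (iii) and (iv) hold.

For the converse put $G:=G(p)$, $G':=G(q)$ and $V:=V(p)$. By (i), (ii) and (3.3), the structures $\mathcal M:=\mathcal M_G$ and $\mathcal N:=\mathcal N_{G'}$ are elementarily equivalent over $A$. If there is $a\in Z(p)\cap A$, then $p=a\pm G^+$ and $q=a\pm G'^+$ with the same sign, and we are done. So assume $Z(p)\cap A=Z(q)\cap A=\emptyset$. We apply (3.2) with $X=(M,+)$.

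By (3.4) and (2.3), every cut definable in $\mathcal M$ or $\mathcal N$ has nonzero signature. Together with (ii), this gives (3.2)(b).

Now let $r$ be an $A$-definable cut of $\mathcal M$. By (3.4),
$$r=a+b(E^+)^\lambda,\qquad r'=a+b(E'^+)^\lambda$$
with $a,b\in A$ and $E\in\{\{0\},V,G,\tilde G\}$. Since $a\in Z(r)$ and $a\in Z(r')$, we have $r\ne p$ and $r'\ne q$. So it remains to prove
$$r<p\iff r'<q.\tag{$\dagger$}$$

Both $r$ and $r'$ induce on $A$ the cut $r_0=a+b(E_0^+)^\lambda$, where $E_0=E\cap A=E'\cap A$. If $r_0\ne p_0$, an element of $A$ between these two cuts shows $(\dagger)$. So let $r_0=p_0$. Then $p_0\sim E_0^+$ by (2.5).

We may replace $a$ by any $a_1\in Z(p_0)$ without changing $r$ or $r'$. Indeed, $|a-a_1|$ lies below $|b|(E_0^+)^\lambda$, hence below $|b|(E^+)^\lambda$ and $|b|(E'^+)^\lambda$. So $a-a_1$ belongs to the invariance groups of $r$ and $r'$.

*Case 1.* $E=\{0\}$. For $r=\pm\infty$ there is nothing to prove. For $r=a^\pm$, the two sides of $(\dagger)$ say $a<p$ and $a<q$, which are equivalent by (i).

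*Case 2.* $E=V$. We may take $\lambda=\pm1$. Let $p_0=a_1+b_1(V_0^+)^\varepsilon$ be the representation given by (iii). Then $a_1\in Z(p_0)$, so we may assume $a=a_1$. Hence $b/b_1>0$ and
$$(b/b_1)\,(V_0^+)^\lambda=(V_0^+)^\varepsilon.$$
Both sides are edges of cosets of the group of positive units of $V_0$. By the uniqueness in (1.1), $\lambda=\varepsilon$ and $b/b_1$ is a positive unit of $V_0$. It is then a positive unit of $V$ and of $V'$, so we may assume $b=b_1$. Now $(\dagger)$ is (iii)(a).

*Case 3.* $E=G$, or $E=\tilde G$ and $Z^*(\hat p)\cap A=\emptyset$. Then $E_0=G_0$. We may take for $a$ the element given by (iv), and $(\dagger)$ is (iv)(a) or (iv)(c).

*Case 4.* $E=\tilde G$ and there is $c\in Z^*(\hat p)\cap A$. Then $E^+=c\,(V^+)^{\pm1}$, so $r$ is a $V$-monomial over $A$ and case 2 applies.

Thus (3.2) gives $(\mathcal M,p^L)\equiv_A(\mathcal N,q^L)$. The clauses involving $z(p)$ were not used. $\square$

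The last assertion of (4.1) removes the relations involving $z(p)$ from the quantifier elimination in [Tr2, (4.9)].

**(4.2) Corollary.** *Let $T$ have quantifier elimination and universal axioms, and let $p$ be a cut of $M\models T$. Expand $(M,p^L)$ by the sets $G(p)$, $V(p)$, $Z(p)$, $Z^*(\hat p)$ and the relations*
$$\{(a,b)\in M^2\mid b\ne0,\ a+b\,s^\lambda<p\}\qquad\big(s\in\{V(p)^+,\ \hat p,\ z^*(\hat p)\},\ \lambda\in K\setminus\{0\}\big).$$
*The theory of this expansion has quantifier elimination.*

*Proof.* Two models of this theory with a common substructure $A$ satisfy (i) and (ii) of (4.1). They also satisfy (iii)(a), (iv)(a) and (iv)(c), the required elements of $A$ being supplied by (2.5). Hence they are elementarily equivalent over $A$. $\square$
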